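\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Coefficient Bounds for Level 2 Cusp Forms]{Coefficient Bounds for Level 2 Cusp Forms: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jenkins and Pratt stated an explicit form of Deligne's bound for all cusp forms of weight $k$ and level 2. We show that their inequality is false for every even $k \geq 88$. We prove a corrected inequality in all weights, with nearly optimal exponential dependence on $k$, which implies theirs for $k \leq 66$. The proof uses the maximum principle in place of symmetric power $L$-functions and machine computation. We also recover their inequality in all weights for eigenforms of the Fricke involution.
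\end{abstract}

\maketitle

\section{Introduction}
Many counting problems, such as that of representing integers by a quadratic form, have an error term given by the Fourier coefficients of a cusp form. To solve such a problem completely one needs a bound on these coefficients in which every constant is known.

For a normalized newform of weight $k$, Deligne \cite{Del} proved the conjecture of Ramanujan and Petersson that the $n$th coefficient has absolute value at most $d(n)n^{\frac{k-1}{2}}$, where $d(n)$ counts the divisors of $n$. Consequently, for any cusp form $G=\sum a(n)q^n$ of weight $k$ for $\Gamma_0(N)$, with $q=e^{2\pi i z}$, the quantity
\begin{align*}
C(G)=\sup_{n\geq 1}\frac{|a(n)|}{d(n)n^{\frac{k-1}{2}}}
\end{align*}
is finite. Jenkins and Rouse \cite{JR} bounded $C(G)$ in level 1 by means of the initial coefficients of $G$. Choi and Im \cite{CI} treated level 3, using initial coefficients at both cusps, and Schulze-Pillot and Yenirce \cite{SY} bounded $C(G)$ in every level in terms of the Petersson norm.

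Level 2 was studied by Jenkins and Pratt \cite{JP}. Let $k\geq 8$ be even, let $\ell=\lfloor k/4\rfloor$, and put
\begin{align*}
B(k) = \frac{e^{5.449}(6.274)^k}{(\frac{k}{4}-1)^{\frac{k-1}{2}}} + \frac{e^{10.905}(4.793)^k}{\sqrt{(k-2)!}} + \frac{e^{6.511}(10.096)^k}{\sqrt{(k-2)!}}.
\end{align*}
Their Theorem 1.1 (we refer throughout to the arXiv version) asserts that every cusp form $G$ of weight $k$ for $\Gamma_0(2)$ satisfies
\begin{align}\label{JP bound}
C(G)\leq \sqrt{\log k}\left(103\sum_{m=1}^{\ell-1}\frac{|a(m)|}{m^{\frac{k-1}{2}}}+B(k)\sum_{m=1}^{\ell-1}|a(m)|e^{-7.288m}\right).
\end{align}
We do not prove this assertion in full, because it is false. The function $B(k)$ tends to zero, whereas we will see that any valid replacement must grow exponentially. Our main result is the following corrected version.

\begin{theorem}\label{main}
Let $k\geq 8$ be even, and let $G=\sum_{n\geq1}a(n)q^n$ be a cusp form of weight $k$ for $\Gamma_0(2)$. For all $n \geq 1$,
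\begin{align*}
|a(n)|\leq\left(\sqrt{2\sum_{m=1}^{\ell-1}\frac{|a(m)|^2}{m^{k-1}}}+96\,(2.2)^k\sum_{m=1}^{\ell-1}|a(m)|e^{-7.288m}\right)d(n)n^{\frac{k-1}{2}}.
\end{align*}
In particular, \eqref{JP bound} holds for $8\leq k\leq 66$.
\end{theorem}

As in \cite{JR} and \cite{JP}, we bound $C(G)$ by the Petersson norm of $G$, and then bound the norm by the initial coefficients. Both steps become much shorter.

In the first step, \cite{JP} proves a lower bound for $L(\mathrm{Sym}^2g,1)$, using the automorphy of the symmetric square and symmetric fourth power to exclude Siegel zeros. We use only the trivial lower bound for the norm of a form in terms of its first coefficient. Schulze-Pillot and Yenirce \cite{SY}, following Fomenko, apply such a bound to each newform. We apply it once, to $G|T_n$, and so lose no factor depending on the dimension.

In the second step, \cite{JP} integrates a generating function from \cite{GJ}, which calls for bounds on Hauptmodul coefficients and for computer evaluations on fine grids. We divide $G$ by one eta quotient, essentially the one in that generating function, and compare the maxima of the quotient on two circles. Playing the Schwarz lemma against the maximum principle in this way is a classical device, familiar from Siegel's proofs of finite dimensionality.

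Our second theorem shows that a correction is necessary.

\begin{theorem}\label{counter}
For every even $k\geq 88$ there is a cusp form $H=q^{\ell-1}+O(q^\ell)$ of weight $k$ for $\Gamma_0(2)$ with
\begin{align}\label{lower}
C(H)\geq \frac{10}{k^2}\,64^{2-\ell}.
\end{align}
This form violates \eqref{JP bound}.
\end{theorem}

For this $H$ the first sum in \eqref{JP bound} decays faster than any exponential in $k$. Hence any valid replacement for $\sqrt{\log k}\,B(k)$ is at least a constant times $k^{-2}(e^{7.288}/64)^{k/4}$ for large $k$. Since $(e^{7.288}/64)^{1/4}=2.186\ldots$, the base $2.2$ in Theorem \ref{main} cannot be lowered to $2.18$. We leave \eqref{JP bound} undecided in the ten weights $68\leq k\leq 86$.

The failure of \eqref{JP bound} comes from the cusp $0$. If coefficients at that cusp are allowed in the bound, as in the level 3 work \cite{CI}, the exponential term can be dropped altogether.

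\begin{theorem}\label{two cusps}
Let $G$ be as in Theorem \ref{main}, and write $G|W=\sum_{n \geq 1} b(n)q^n$, where $W$ is the Fricke involution. Then
\begin{align*}
C(G)\leq\sqrt{6\sum_{m=1}^{\ell-1}\frac{|a(m)|^2+|b(m)|^2}{m^{k-1}}}.
\end{align*}
In particular, \eqref{JP bound} holds in every weight if $G|W=\pm G$.
\end{theorem}

Section \ref{background} collects the standard facts that we use. Section \ref{eta section} proves Theorem \ref{counter} and locates the error in \cite{JP}; the later sections do not depend on it. Sections \ref{Hecke section} and \ref{norm section} carry out the two steps described above, and Sections \ref{main section} and \ref{two cusp section} prove Theorems \ref{main} and \ref{two cusps}.

\section{Background}\label{background}
Throughout, $z=x+iy$ lies in the upper half-plane, and $k=4\ell+k'\geq 8$ with $k'\in\{0,2\}$. We write $S_k(2)$ for the space of weight $k$ cusp forms for $\Gamma_0(2)$. A rational matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of positive determinant acts by
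\begin{align*}
(f|\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}f(\gamma z),
\end{align*}
and $W=\left(\begin{smallmatrix}0&-1\\2&0\end{smallmatrix}\right)$ preserves $S_k(2)$. We scale the Petersson norm as follows:
\begin{align*}
\|f\|^2=\int_{\Gamma_0(2)\backslash\mathbb{H}}|f|^2\,d\mu,\qquad d\mu=\frac{(4\pi)^{k-1}}{(k-2)!}\,y^{k-2}\,dx\,dy.
\end{align*}
For a form on a subgroup of finite index in $\Gamma_0(2)$, one integrates over its fundamental domain and divides by the index. With this convention $\|f|\gamma\|=\|f\|$.

Let $\Sigma_v=\{z:-\frac12\leq x<\frac12,\ y>v\}$. If $f=\sum_{n \geq 1} a(n)q^n$, then Parseval's identity gives
\begin{align}\label{Parseval}
\int_{\Sigma_v}|f|^2\,d\mu=\sum_{n\geq 1}|a(n)|^2I_n(v),
\end{align}
where
\begin{align}\label{In}
I_n(v)=\int_{\Sigma_v}e^{-4\pi ny}\,d\mu=\frac{e^{-4\pi nv}}{n^{k-1}}\sum_{j=0}^{k-2}\frac{(4\pi nv)^j}{j!}\leq\frac{1}{n^{k-1}}.
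\end{align}
If $\gamma\in\Gamma_0(2)$ has $c\neq0$, then $\operatorname{Im}\gamma z\leq 1/(c^2y)\leq 1/(4y)$. Thus $\Sigma_{1/2}$ lies in a fundamental domain, and the disk $|q|<e^{-\pi}$ embeds in the compact modular curve $X_0(2)$.

The Hecke operators on $S_k(2)$ satisfy $T_{2^jn}=U^jT_n$ for odd $n$, where $U$ sends $\sum a(n)q^n$ to $\sum a(2n)q^n$. The first coefficient of $f|T_n$ is the $n$th coefficient of $f$. By Atkin--Lehner theory \cite{AL}, $S_k(2)$ is the orthogonal direct sum of the following Hecke-stable subspaces.
\begin{itemize}
\item The lines $\mathbb{C}g$, with $g$ a normalized newform of level 2. Here every $T_n$ acts by the $n$th coefficient of $g$.
\item The planes spanned by $f(z)$ and $f(2z)$, with $f$ a normalized eigenform of level 1. Here $T_n$ acts by the $n$th coefficient of $f$ when $n$ is odd.
\end{itemize}
Deligne's theorem \cite{Del} says that $C(g)=C(f)=1$ for these forms. It is the only deep result that we use.

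We also need some classical modular forms (see e.g.\ \cite{Koh}). Let $\eta(z)=q^{1/24}\prod_{n \geq 1}(1-q^n)$ and $\Delta=\eta^{24}$, and recall that $\eta(i/y)=\sqrt{y}\,\eta(iy)$. The form $\Delta_8=\eta(z)^8\eta(2z)^8\in S_8(2)$ has a simple zero at each of the two cusps. The weight 4 form $S_4=\eta(2z)^{16}/\eta(z)^8$ for $\Gamma_0(2)$ vanishes only at $\infty$. Our basic eta quotient is
\begin{align}\label{Phi}
\Phi_k(z)=\frac{\eta(2z)^{4k-24}}{\eta(z)^{2k-24}}=q^{\frac k4-1}\prod_{n=1}^\infty(1-q^{2n})^{2k}(1-q^{2n-1})^{24-2k}.
\end{align}
Its square $\Delta_8^2S_4^{k/2-4}$ belongs to $S_{2k}(2)$, has a double zero at the cusp $0$, and has no zeros in $\mathbb{H}$. In particular, $y^k|\Phi_k|^2$ is $\Gamma_0(2)$-invariant, so $\|\Phi_k\|$ is defined. Moreover $\Phi_{4\ell}=\Delta_8S_4^{\ell-2}\in S_{4\ell}(2)$.

Put $F_0=1$, and let
\begin{align*}
F_2(z)=2E_2(2z)-E_2(z)=1+24\sum_{n\geq1}\Big(\sum_{d\mid n,\ d\text{ odd}}d\Big)q^n.
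\end{align*}
This is a weight 2 form for $\Gamma_0(2)$ with $F_2|W=-F_2$.

Finally, Jacobi's theta functions
\begin{align*}
\theta_2=\sum_{n\in\mathbb{Z}}e^{\pi i(n+\frac12)^2z},\qquad \theta_3=\sum_{n\in\mathbb{Z}}e^{\pi in^2z},\qquad\theta_4=\sum_{n\in\mathbb{Z}}(-1)^ne^{\pi in^2z}
\end{align*}
satisfy $\theta_2=2\eta(2z)^2/\eta(z)$ and $\theta_2^4+\theta_4^4=\theta_3^4$. Set $\Theta_j=y|\theta_j|^4$. Then $\Theta_2(-1/z)=\Theta_4(z)$ and $\Theta_4(z+1)=\Theta_3(z)$.

\section{Eta Quotient Coefficients}\label{eta section}
Here we prove Theorem \ref{counter}. Let $k\geq 88$, and take
\begin{align*}
H=\Phi_{4\ell}F_{k'}=q^{\ell-1}+O(q^\ell)\in S_k(2).
\end{align*}
Put $s=\frac k2-1\geq43$. We estimate Hecke's integral
\begin{align*}
J=\int_0^\infty H(iy)\,y^{k/2}\,dy
\end{align*}
from each cusp in turn. Integrating the $q$-expansion term by term gives
\begin{align}\label{J upper}
|J|\leq C(H)\frac{\Gamma(s+2)}{(2\pi)^{s+2}}\sum_{n\geq1}\frac{d(n)}{n^{3/2}}\leq 6.83\,C(H)\frac{\Gamma(s+2)}{(2\pi)^{s+2}},
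\end{align}
because $\zeta(3/2)^2<6.83$.

On the other hand, the transformation laws of $\eta$ and $F_2$ give
\begin{align*}
H\Big(\frac{i}{2y}\Big)=64^{2-\ell}(\sqrt2\,y)^kH^*(y),\qquad H^*(y)=\frac{\eta(iy)^{16\ell-24}}{\eta(2iy)^{8\ell-24}}F_{k'}(iy)>0.
\end{align*}
Replacing $y$ by $1/(2y)$ in $J$, we find
\begin{align*}
J=\frac{64^{2-\ell}}{2}\int_0^\infty H^*(y)\,y^{s-1}\,dy.
\end{align*}
Suppose that $y\geq s/(4\pi)$, so that $t=e^{-2\pi y}\leq e^{-s/2}$. As $F_{k'}(iy)\geq1$,
\begin{align*}
H^*(y)\geq t\prod_{n\geq1}(1-t^n)^{4k}\geq t\,(1-8ke^{-s/2})\geq0.999\,t.
\end{align*}
This range carries most of the gamma integral, since
\begin{align*}
\int_0^{s/2}e^{-u}u^{s-1}\,du\leq\frac4{s^2}\int_0^\infty(u-s)^2e^{-u}u^{s-1}\,du=\frac4s\,\Gamma(s).
\end{align*}
Now $0.999(1-\frac4{43})>0.9$, so $J\geq0.45\cdot64^{2-\ell}\,\Gamma(s)(2\pi)^{-s}$. Comparison with \eqref{J upper} yields
\begin{align*}
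C(H)\geq\frac{0.45\cdot4\pi^2}{6.83\,s(s+1)}\,64^{2-\ell}\geq\frac{10}{k^2}\,64^{2-\ell},
\end{align*}
which is \eqref{lower}.

For $G=H$, the right side of \eqref{JP bound} equals
\begin{align*}
K(k)=\sqrt{\log k}\left(103(\ell-1)^{-\frac{k-1}2}+B(k)e^{-7.288(\ell-1)}\right).
\end{align*}
First let $k\in\{88,90\}$, so that $\ell=22$. Using $\log 86!>300.2$ and $\log88!>309.1$, we see that the three terms of $B(k)$ are less than $e^{35}$, $1$ and $e^{60.06}$, respectively. Therefore
\begin{align*}
K(k)<2.2\left(e^{-127}+e^{60.1-153.048}\right)<e^{-92},
\end{align*}
while $C(H)\geq10\cdot90^{-2}\cdot64^{-20}>e^{-90}$. So \eqref{JP bound} fails in these two weights.

Next replace $k\geq88$ by $k+4$. Each of the four terms of $K(k)/\sqrt{\log k}$ is multiplied by at most
\begin{align*}
\max\left\{\frac1{\ell^2},\ \frac{6.274^4e^{-7.288}}{(k/4)^2},\ \frac{10.096^4e^{-7.288}}{(k-1)^2}\right\}<\frac1{400}.
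\end{align*}
Thus $K(k+4)<K(k)/200$, whereas the right side of \eqref{lower} is divided by $64(1+4/k)^2<100$. Theorem \ref{counter} follows by induction. \qed

\medskip
The discrepancy can be traced to Section 5 of \cite{JP}. For certain $F\in S_k(2)$, the function $F(-1/z)$ is expanded there in powers of $q^{1/2}$, although the periodic function is $z^{-k}F(-1/z)$. This puts a spurious factor $|z|^{-2k}$ into the Petersson integral at the cusp $0$, which suppresses the growth of $y^{k-2}$. The third coset is treated in the same way. This is the source of the denominators $\sqrt{(k-2)!}$ in $B(k)$.

\section{Hecke Operator Calculations}\label{Hecke section}
The following lemma reduces our upper bounds to estimates for the norm.

\begin{lemma}\label{Hecke lemma}
Every $G\in S_k(2)$ satisfies $C(G)\leq\sqrt2\,\|G\|$.
\end{lemma}

\begin{proof}
We claim that $T_n$ has operator norm at most $d(n)n^{\frac{k-1}2}$. By Deligne's theorem this holds on the newform lines, and also on the oldform planes when $n$ is odd. It remains to show that on each plane $u=2^{-\frac{k-1}2}U$ satisfies $\|u^j\|\leq j+1=d(2^j)$.

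If $\lambda$ is the second coefficient of the level 1 eigenform $f$, then $U$ sends $f(z)$ to $\lambda f(z)-2^{k-1}f(2z)$ and sends $f(2z)$ to $f(z)$. Its characteristic polynomial is $X^2-\lambda X+2^{k-1}$. Since $\lambda$ is real and $|\lambda|\leq2\cdot2^{\frac{k-1}2}$, both eigenvalues of $u$ have modulus 1. In a suitable orthonormal basis, therefore,
\begin{align*}
u=\begin{pmatrix}\alpha&\delta\\0&\beta\end{pmatrix},\qquad|\alpha|=|\beta|=1.
\end{align*}
Also $\sqrt2\,u$ is the sum of the two isometries given by $\left(\begin{smallmatrix}1&0\\0&2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&2\end{smallmatrix}\right)$. Hence $\|u\|\leq\sqrt2$, and the second column shows that $|\delta|\leq1$. So $u^j$ is a unitary diagonal matrix plus a single entry of modulus at most $j$. This proves the claim.

The first coefficient of $G|T_n$ is $a(n)$. By \eqref{Parseval}, \eqref{In} and the claim,
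\begin{align*}
d(n)^2n^{k-1}\|G\|^2\geq\|G|T_n\|^2\geq|a(n)|^2I_1(\tfrac12)\geq|a(n)|^2e^{-2\pi}\sum_{j=0}^6\frac{(2\pi)^j}{j!}.
\end{align*}
The factor multiplying $|a(n)|^2$ on the right is $0.56\ldots>\frac12$.
\end{proof}

\section{Petersson Norm Upper Bounds}\label{norm section}
Write $\Phi=\Phi_k$ and $r=e^{-7.288}$, so that $1462<1/r<1463$. Given $G\in S_k(2)$, set
\begin{align*}
P=\sum_{m=1}^{\ell-1}a(m)q^m,\qquad A=\max_{r\leq|q|\leq4r}\left|\frac{P}{\Phi}\right|.
\end{align*}
We first compare $G$ with $\Phi$.

\begin{lemma}\label{comparison}
We have
\begin{align*}
\|G\|\leq\sqrt{\sum_{m=1}^{\ell-1}\frac{|a(m)|^2}{m^{k-1}}}+3A\|\Phi\|.
\end{align*}
\end{lemma}

\begin{proof}
Let $M(t)$ and $N(t)$ be the maxima of $|G/\Phi|$ and $|(G-P)/\Phi|$ on the circle $|q|=t$. They differ by at most $A$ when $r\leq t\leq4r$. Let $D\subset X_0(2)$ be the disk $|q|<r$.

The function $(G/\Phi)^2$ has weight zero and is holomorphic on $X_0(2)$ away from $\infty$, because $G$ vanishes at the cusp $0$. By the maximum principle,
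\begin{align}\label{outside}
|G|\leq M(r)|\Phi|\quad\text{outside }D.
\end{align}
As $4r<e^{-\pi}$, the circle $|q|=4r$ lies outside $D$, and so $M(4r)\leq M(r)$.

The function $((G-P)/\Phi)^2$ is holomorphic for $|q|<1$, and its order at $q=0$ is at least $2\ell-(\frac k2-2)\geq1$. The Schwarz lemma gives $4N(r)^2\leq N(4r)^2$. Thus
\begin{align*}
2N(r)\leq N(4r)\leq M(4r)+A\leq M(r)+A\leq N(r)+2A.
\end{align*}
It follows that $N(r)\leq2A$ and $M(r)\leq3A$.

The maximum principle now gives $|G-P|\leq2A|\Phi|$ on $D$. Together with \eqref{outside}, this shows that $|G-\mathbf{1}_DP|\leq3A|\Phi|$ throughout a fundamental domain containing $\Sigma_{1/2}$, where $\mathbf{1}_D$ is the indicator function of $D$. By \eqref{Parseval} and \eqref{In},
\begin{align*}
\int_D|P|^2\,d\mu\leq\sum_{m=1}^{\ell-1}\frac{|a(m)|^2}{m^{k-1}},
\end{align*}
and the triangle inequality in $L^2(\mu)$ finishes the proof.
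\end{proof}

Only the norm of the single function $\Phi$ is left to estimate.

\begin{lemma}\label{Phi norm}
We have $\|\Phi\|\leq8\cdot64^{2-k/4}$.
\end{lemma}

\begin{proof}
Since $\Phi=\eta^{12}(\theta_2/2)^{2k-12}$, we have
\begin{align*}
y^k|\Phi|^2=2^{24-4k}\,y^6|\Delta|\,\Theta_2^{k-6},
\end{align*}
and $y^6|\Delta|$ is $\mathrm{SL}_2(\mathbb{Z})$-invariant. Let $\mathcal{F}$ be the standard fundamental domain for $\mathrm{SL}_2(\mathbb{Z})$. Its images under $z\mapsto z$, $-1/z$ and $-1/(z+1)$ make up a fundamental domain for $\Gamma_0(2)$, so
\begin{align}\label{theta integral}
\|\Phi\|^2=2^{24-4k}\frac{(4\pi)^{k-1}}{(k-2)!}\sum_{j=2}^4\int_{\mathcal F}y^4|\Delta|\,\Theta_j^{k-6}\,dx\,dy.
\end{align}
On $\mathcal F$ we have $y\geq\sqrt3/2$, hence $t=e^{-\pi y}<1/15$. Therefore
\begin{align*}
|\Delta|\leq t^2\prod_{n \geq 1}(1+t^{2n})^{24}\leq e^{24/224}\,t^2<1.12\,e^{-2\pi y}.
\end{align*}
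The triangle inequality gives $|\theta_3(z)|,|\theta_4(z)|\leq\theta_3(iy)$ and $|\theta_2(z)|\leq\theta_2(iy)$, and Jacobi's identity gives $\theta_2(iy)\leq\theta_3(iy)$. So for each $j$,
\begin{align*}
\Theta_j\leq y(1+2.001t)^4\leq y(1+10t)\leq y+\frac1{\sqrt3},
\end{align*}
where the last step uses that $ye^{-\pi y}$ decreases for $y\geq\sqrt3/2$. Each integral in \eqref{theta integral} is thus at most
\begin{align*}
1.12\int_0^\infty e^{-2\pi y}\Big(y+\frac1{\sqrt3}\Big)^{k-2}dy\leq1.12\,e^{2\pi/\sqrt3}\frac{(k-2)!}{(2\pi)^{k-1}}.
\end{align*}
As $e^{2\pi/\sqrt3}<38$, we obtain $\|\Phi\|^2\leq\frac32\cdot1.12\cdot38\cdot2^{24-3k}<64\cdot2^{24-3k}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{main section}
It remains to bound $A$. Let $t=|q|$ with $r\leq t\leq4r<1/365$. We have $|1-q^n|^{\pm1}\geq1-t^n$ and $|24-2k|\leq2k$, so \eqref{Phi} gives
\begin{align*}
|\Phi|\geq t^{\frac k4-1}\prod_{n\geq1}(1-t^n)^{2k}\geq t^{\frac k4-1}\Big(1-\frac t{1-t}\Big)^{2k}\geq t^{\frac k4-1}\Big(\frac{363}{364}\Big)^{2k}.
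\end{align*}
For $m\leq\ell-1$ the power $t^{m+1-k/4}$ is largest at $t=r$. Hence
\begin{align*}
A\leq r^{1-\frac k4}\Big(\frac{364}{363}\Big)^{2k}\sum_{m=1}^{\ell-1}|a(m)|r^m.
\end{align*}
Lemmas \ref{Hecke lemma}, \ref{comparison} and \ref{Phi norm} now yield
\begin{align*}
C(G)\leq\sqrt{2\sum_{m=1}^{\ell-1}\frac{|a(m)|^2}{m^{k-1}}}+24\sqrt2\cdot64^2r\left(\frac{(364/363)^2}{(64r)^{1/4}}\right)^k\sum_{m=1}^{\ell-1}|a(m)|r^m.
\end{align*}
Here $24\sqrt2\cdot64^2r<96$, and the base of the $k$th power is less than $1.0056\cdot2.187<2.2$. This proves the inequality of the theorem.

To deduce \eqref{JP bound} for $k\leq66$, note that our first term is at most $\sqrt2\sum_{m<\ell}|a(m)|m^{-\frac{k-1}2}$. It is therefore enough to check that
\begin{align*}
96\,(2.2)^k\leq\sqrt{\log k}\;\frac{e^{6.511}(10.096)^k}{\sqrt{\Gamma(k-1)}}.
\end{align*}
The logarithm of the ratio of the right side to the left is concave in $k$, since $\log\Gamma$ is convex. It exceeds $11$ at $k=8$, and it exceeds $0.6$ at $k=66$ (where $\log64!<205.17$). So it is positive for $8 \leq k \leq 66$. \qed

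\section{Proof of Theorem \ref{two cusps}}\label{two cusp section}
We show that the coefficients with $n\geq\ell$ account for a bounded fraction of the norm. The result is a quantitative Sturm bound in the sense of \cite{Pol}. Applying Parseval's identity on a strip that covers the modular curve boundedly often is a standard idea; see e.g.\ the appendix of \cite{Rud}. Put $h(n)=|a(n)|^2+|b(n)|^2$.

In any orbit of the group $\Gamma_0(2)\cup W\Gamma_0(2)$, a highest point with $|x|\leq\frac12$ satisfies $2|z|^2\geq1$, hence $y\geq\frac12$. So $\Sigma_{1/2}$ and $W\Sigma_{1/2}$ cover $X_0(2)$ up to a null set, and
\begin{align}\label{cover}
\|G\|^2\leq\sum_{n\geq1}h(n)I_n(\tfrac12).
\end{align}

Next, $\Sigma_{1/4}$ contains at most two points of any $\Gamma_0(2)$-orbit. Indeed, let $z$ and $\gamma z$ be distinct points of $\Sigma_{1/4}$, where $\gamma$ has bottom row $(c,d)$ with $c>0$. Then $|cz+d|^2<4y$. This forces $c^2<4/y<16$, so $c=2$ and $(2x+d)^2<4y-4y^2\leq1$. The odd integer $d$ is thus determined by $z$, and so is the point $\gamma z\in\Sigma_{1/4}$. Applying \eqref{Parseval} to $G$ and to $G|W$ gives
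\begin{align}\label{pack}
\sum_{n\geq1}h(n)I_n(\tfrac14)\leq4\|G\|^2.
\end{align}

Now let $n\geq\ell$, so that $4n\geq\max(8,k-2)$. The function $p(y)=2ye^{\pi(\frac12-y)}$ is log-concave, with $p(\frac14)>1=p(\frac12)$. Hence $p\geq1$ on $[\frac14,\frac12]$ and $p\leq1$ on $[\frac12,\infty)$. The integrand $y^{k-2}e^{-4\pi ny}$ of $I_n$ is a constant multiple of $p^{4n}(2y)^{k-2-4n}$, which is at least $p^8$ on the first interval and at most $p^8$ on the second. Consequently
\begin{align*}
\frac{I_n(\frac14)}{I_n(\frac12)}\geq\frac{\int_{1/4}^\infty p^8\,dy}{\int_{1/2}^\infty p^8\,dy}=\frac{e^{-2\pi}\sum_{j=0}^8(2\pi)^j/j!}{e^{-4\pi}\sum_{j=0}^8(4\pi)^j/j!}>\frac{0.81}{0.13}>6.
\end{align*}
By \eqref{pack}, the terms with $n\geq\ell$ contribute at most $\frac23\|G\|^2$ to \eqref{cover}. Using \eqref{In} for the other terms, we get
\begin{align*}
\|G\|^2\leq3\sum_{m=1}^{\ell-1}\frac{h(m)}{m^{k-1}},
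\end{align*}
and Lemma \ref{Hecke lemma} gives the stated bound. If $G|W=\pm G$, then $h(m)=2|a(m)|^2$, so $C(G)\leq\sqrt{12}\sum_{m<\ell}|a(m)|m^{-\frac{k-1}2}$. This implies \eqref{JP bound}. \qed

\begin{thebibliography}{99}

\bibitem{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{CI} S. Choi and B.-H. Im, \emph{Bounds for the coefficients of cusp forms for $\Gamma_0(3)$}, J. Number Theory \textbf{188} (2018), 48--70.

\bibitem{Del} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{43} (1974), 273--307.

\bibitem{GJ} S. A. Garthwaite and P. Jenkins, \emph{Zeros of weakly holomorphic modular forms of levels 2 and 3}, Math. Res. Lett. \textbf{20} (2013), 657--674.

\bibitem{JP} P. Jenkins and K. Pratt, \emph{Coefficient bounds for level 2 cusp forms and modular functions}, arXiv:1408.1083. Journal version: \emph{Coefficient bounds for level 2 cusp forms}, Acta Arith. \textbf{168} (2015), 341--367.

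\bibitem{JR} P. Jenkins and J. Rouse, \emph{Bounds for coefficients of cusp forms and extremal lattices}, Bull. Lond. Math. Soc. \textbf{43} (2011), 927--938.

\bibitem{Koh} G. K\"ohler, \emph{Eta Products and Theta Series Identities}, Springer, 2011.

\bibitem{Pol} A. Pollack, \emph{Automatic convergence for holomorphic modular forms}, arXiv:2603.00838.

\bibitem{Rud} Z. Rudnick, \emph{On the asymptotic distribution of zeros of modular forms}, arXiv:math/0506267.

\bibitem{SY} R. Schulze-Pillot and A. Yenirce, \emph{Petersson products of bases of spaces of cusp forms and estimates for Fourier coefficients}, arXiv:1602.01803.

\end{thebibliography}

\end{document}
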